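\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Traceless tensors and small subcoalgebras of free Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chirv\u asitu's theorem on the subcoalgebras of dimension at most $n^2$ in the free Hopf algebras on an $n\times n$ matrix coalgebra. One identity, valid for all finite-dimensional subcoalgebras over any field, reduces the theorem to a lower bound for the rank of a bilinear form on traceless tensors. The same form gives the complete answer in the case which the theorem excludes, where there turn out to be exceptions in every positive characteristic.
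\end{abstract}

\maketitle

\section*{Introduction}

To a coalgebra $C$ over a field $k$ one can attach Takeuchi's free Hopf algebra $H(C)$ (\cite{Ta}), Schauenburg's free Hopf algebra with bijective antipode $H_\infty(C)$ (\cite{Sc}), and the free Hopf algebra $H_d(C)$ with $S^{2d}=\id$. For the matrix coalgebra $C=M_n(k)^*$, $n>1$, Chirv\u asitu proved in \cite{Ch1} that these have no subcoalgebras of dimension $\le n^2$ besides $k$ and the $S^r(C)$, provided one leaves out $H_1(M_2(k)^*)$ in positive characteristic. From this he obtained their endomorphisms, and the centers of the corresponding categories of Hopf algebras.

The proof in \cite{Ch1} starts from Nichols's basis (\cite{Ni}) and its analogues, whose verification for $H_d$ is described there as long and is omitted. It then extends scalars, bounds the size of matrix subcoalgebras, and rules out primitive elements. For $n=2$, further arguments identify the possible four-dimensional subcoalgebras and eliminate them. The sequel \cite{Ch2} finds a more convenient basis and parametrizes the simple comodules over an algebraically closed field. Explicit models for these, for $d=1$, are given by Bichon and Riche in \cite{BR}, and dimension estimates for more general free Hopf algebras appear in \cite{Ch3}.

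Here we argue directly with an arbitrary finite-dimensional subcoalgebra $D$. Applying two linear functionals to the double coproduct of a longest element of $D$ produces explicit elements of $D$. This gives $\dim D\ge m^2$, where $m$ is the rank of the standard bilinear form between two spaces of traceless tensors, and the theorem comes down to writing a diagonal Gram matrix of size greater than $n$. Scalar extension, the passage to simple subcoalgebras and the discussion of primitive elements are no longer needed, and the case $n=2$ costs one additional vector. The only result quoted in the proof is Bergman's diamond lemma, whose hypotheses we check in full.

Several ingredients are borrowed. Looking at terms of maximal length, using alternating indices, and exploiting a sum of squares in characteristic zero all go back to \cite{Ch1}. The choice of leading monomials according to parity comes from \cite[\S 2]{Ch2}. Our spaces of tensors correspond to the standard and (dual) costandard comodules used by Raedschelders and Van den Bergh for Manin's Hopf algebras, and Proposition~\ref{pr:gr} is an elementary counterpart of \cite[Theorem 1.3.2]{RV}. Measuring a simple object by the rank of a bilinear form is familiar from cellular algebras (\cite{GL}).

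There are three sections. Section~\ref{se:1} fixes notation and describes the filtration by length.

Section~\ref{se:2} contains the theorem and its proof.

Section~\ref{se:3}, on which that proof does not depend, lists the small subcoalgebras in the excluded case. The list corrects a remark made without proof in \cite{Ch1}.

\section{Preliminaries}\label{se:1}

Fix a field $k$ and an integer $n>1$, and put $C=M_n(k)^*$. Subcoalgebras are understood to be non-zero. Let $\tilde H$ be $H(C)$, $H_\infty(C)$ or $H_d(C)$ with $d\ge 1$, and let $R$ be $\mathbb N$, $\mathbb Z$ or $\mathbb Z/2d$ accordingly. The algebra $\tilde H$ is generated by the entries of $n\times n$ matrices $X^r=(x^r_{ij})$, $r\in R$, with defining relations
\begin{equation}\label{eq:rel}
\sum_c x^r_{ic}x^{r+1}_{jc}=\delta_{ij},\qquad \sum_c x^{r+1}_{ci}x^r_{cj}=\delta_{ij}.
\end{equation}
Each $X^r$ is multiplicative, meaning that $\Delta(x^r_{ij})=\sum_c x^r_{ic}\otimes x^r_{cj}$ and $\ve(x^r_{ij})=\delta_{ij}$, and the antipode is given by $S(x^r_{ij})=x^{r+1}_{ji}$. Thus the entries of $X^r$ span $S^r(C)$. This is the usual construction (\cite{Ta,Ni,Sc}). It has the universal property because a multiplicative matrix $Z^0$ over a Hopf algebra of the relevant kind determines, through $Z^{r+1}=S(Z^r)^{\mathsf T}$, multiplicative matrices $Z^r$, $r\in R$, satisfying \eqref{eq:rel}.

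Let $F_\ell\subset\tilde H$ be the span of the monomials of length $\le\ell$, with $F_{-1}=0$. Give $W=(k^n)^{\otimes\ell}$ the bilinear form $\la\,,\ra$ for which the standard basis $e_\bi$, $\bi\in\{1,\dots,n\}^\ell$, is orthonormal. For $\br\in R^\ell$ define a bilinear map $x^\br:W\times W\to F_\ell$ by
\[
x^\br(e_\bi,e_\bj)=x^{r_1}_{i_1j_1}\cdots x^{r_\ell}_{i_\ell j_\ell}.
\]
Then
\begin{equation}\label{eq:delta}
\Delta\, x^\br(u,v)=\sum_\bi x^\br(u,e_\bi)\otimes x^\br(e_\bi,v),
\end{equation}
and in particular $F_\ell$ is a subcoalgebra for $\ell\ge 0$.

For $1\le t<\ell$, let $\kappa_t:W\to(k^n)^{\otimes(\ell-2)}$ be the contraction of the factors $t$ and $t+1$. It kills $e_\bi$ if $i_t\ne i_{t+1}$, and otherwise deletes these two indices. Its adjoint $\kappa_t^*$ inserts $\sum_c e_c\otimes e_c$. The two spaces of traceless tensors attached to $\br$ are
\[
P_\br=\bigcap_{t\,:\ r_t=r_{t+1}+1}\ker\kappa_t,\qquad
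Q_\br=\bigcap_{t\,:\ r_{t+1}=r_t+1}\ker\kappa_t,
\]
an empty intersection being $W$. Each of $P_\br^\perp$ and $Q_\br^\perp$ is the sum of the images of the corresponding $\kappa_t^*$.

We use the diamond lemma in the following form (\cite[Theorem 1.2]{Be}). Suppose the monomials of a free algebra carry a partial order which is compatible with multiplication and has no infinite descending chains. Consider a family of relations, each equal to a \emph{leading} monomial plus a combination of smaller monomials. An \emph{ambiguity} is a monomial $w$ covered by two overlapping occurrences of leading monomials; this includes the case of two relations with the same leading monomial. It gives two multiples of relations (by monomials, on either side) with leading monomial $w$. It is \emph{resolvable} if their difference is a combination of multiples of relations with leading monomials $<w$. If all ambiguities are resolvable, then the \emph{reduced} monomials, those with no leading monomial as a subword, form a basis of the quotient algebra.

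\begin{proposition}\label{pr:gr}
The maps $x^\br$ induce an isomorphism
\[
\bigoplus_{\br\in R^\ell}(W/P_\br^\perp)\otimes(W/Q_\br^\perp)\cong F_\ell/F_{\ell-1}.
\]
\end{proposition}

\begin{proof}
Let $G$ be the graded algebra defined by \eqref{eq:rel} with $\delta_{ij}$ replaced by $0$. In the free algebra, the monomials with superscripts $\br$ span a copy of $W\otimes W$, in which the multiples of the two kinds of relations of $G$ span $W\otimes Q_\br^\perp$ and $P_\br^\perp\otimes W$. So the claim is that the natural surjection $G\to\bigoplus_\ell F_\ell/F_{\ell-1}$ is bijective.

Put $\pi(r)=1$ for even $r$ and $\pi(r)=2$ for odd $r$, and give $x^r_{ij}$ the \emph{height} $\delta_{i,\pi(r)}+\delta_{j,\pi(r)}$. Order monomials first by length, and then lexicographically by their sequences of heights. For a given $r$ write
\[
X=X^r,\quad Y=(X^{r+1})^{\mathsf T},\quad a=\pi(r),\quad b=\pi(r+1).
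\]
The relations \eqref{eq:rel} are the entries of $A^r=XY-I$ and $B^r=YX-I$, and the $(i,j)$ entries have leading monomials
\[
X_{ia}Y_{aj}=x^r_{ia}x^{r+1}_{ja}\qquad\text{and}\qquad Y_{ib}X_{bj}=x^{r+1}_{bi}x^r_{bj}.
\]
Since $a\ne b$, two of the first kind never overlap (compare column indices), and neither do two of the second kind (compare row indices). Three types of ambiguity remain. We list each with an identity which holds in the free algebra:
\[
\begin{array}{lcl}
X_{ia}Y_{ab}X_{bj}, &\quad& \sum_c A^r_{ic}X_{cj}=\sum_c X_{ic}B^r_{cj};\\[4pt]
Y_{ib}X_{ba}Y_{aj}, && \sum_c B^r_{ic}Y_{cj}=\sum_c Y_{ic}A^r_{cj};\\[4pt]
x^r_{aa}x^{r+1}_{aa}\ \ (\text{only if } R=\mathbb Z/2), && \sum_c A^r_{cc}=\sum_c B^{r+1}_{cc}.
\end{array}
\]
The first two identities come from $(XY)X=X(YX)$ and $(YX)Y=Y(XY)$. In the third, both sides equal $\sum_{i,j}x^r_{ij}x^{r+1}_{ij}-n$.

In the first line, the two multiples to be compared are the terms $c=b$ on the left and $c=a$ on the right. The other terms have the smaller leading monomials $X_{ia}Y_{ac}X_{cj}$ $(c\ne b)$ and $X_{ic}Y_{cb}X_{bj}$ $(c\ne a)$, so the ambiguity is resolvable. The second line is symmetric to the first. In the third we compare the terms $c=a$, and the others have the smaller leading monomials $x^r_{ca}x^{r+1}_{ca}$ and $x^r_{ac}x^{r+1}_{ac}$.

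Hence the reduced monomials form a basis of $\tilde H$. As reduction does not increase length, those of length $\ell$ give a basis of $F_\ell/F_{\ell-1}$. The reduced monomials also span $G$, whose relations have the same leading monomials, and the claim follows.
\end{proof}

\section{Main results}\label{se:2}

As in \cite{Ch1}, the case $\tilde H=H_1(M_2(k)^*)$, $\operatorname{char}k>0$ is called \emph{wild}, and all others are \emph{tame}.

\begin{theorem}[{\cite[Theorem 2.1]{Ch1}}]\label{th:main}
In a tame case, a subcoalgebra of $\tilde H$ has dimension $\le n^2$ if and only if it is $k$ or $S^r(C)$ for some $r\in R$.
\end{theorem}

\begin{remark}
The description of endomorphisms in \cite{Ch1} follows at once. A Hopf algebra endomorphism of $\tilde H$ is determined by its restriction to $C$, whose image is $k$ or some $S^r(C)$. In the first case the endomorphism is trivial. In the second, by the Skolem--Noether theorem, it sends $X^0$ to $gX^rg^{-1}$ for some $g\in GL_n(k)$.
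\end{remark}

The proof takes two lemmas. For $\br\in R^\ell$, let $m_\br$ be the rank of the pairing $\la\,,\ra:Q_\br\times P_\br\to k$, and put
\[
E_\br=\operatorname{span}\{x^\br(u,v)\ |\ u\in Q_\br,\ v\in P_\br\}.
\]

\begin{lemma}\label{le:contain}
We have $\dim E_\br\ge m_\br^2$ for all $\br$. If $D\subseteq F_\ell$ is a subcoalgebra not contained in $F_{\ell-1}$, then $D\supseteq E_\br$ for some $\br\in R^\ell$.
\end{lemma}

\begin{proof}
The dual of $W/P_\br^\perp$ is $P_\br$, and likewise for $Q_\br$. So by Proposition~\ref{pr:gr}, for $\alpha\in P_\br$ and $\beta\in Q_\br$ there is a linear functional $f^\br_{\alpha,\beta}$ on $F_\ell$ which vanishes on $F_{\ell-1}$ and satisfies
\[
f^\br_{\alpha,\beta}\big(x^\bs(w,w')\big)=\delta_{\br\bs}\la\alpha,w\ra\la\beta,w'\ra\qquad(\bs\in R^\ell,\ w,w'\in W),
\]
and these functionals separate the points of $F_\ell/F_{\ell-1}$.

Choose $u_i\in Q_\br$ and $v_i\in P_\br$, $1\le i\le m_\br$, with $\la u_i,v_j\ra=\delta_{ij}$. The functionals $f^\br_{v_i,u_j}$ are dual to the elements $x^\br(u_i,v_j)$ of $E_\br$, which are therefore linearly independent, even modulo $F_{\ell-1}$. This proves the first assertion.

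For the second, we claim that all $y\in F_\ell$, $\alpha,v\in P_\br$ and $\beta,u\in Q_\br$ satisfy
\begin{equation}\label{eq:key}
(f^\br_{\alpha,u}\otimes\id\otimes f^\br_{v,\beta})(\Delta\otimes\id)\Delta(y)=f^\br_{\alpha,\beta}(y)\,x^\br(u,v).
\end{equation}
Indeed, both sides vanish on $F_{\ell-1}$ and on the values of $x^\bs$ for $\bs\ne\br$. For $y=x^\br(w,w')$, formula \eqref{eq:delta} turns the left side into
\[
\sum_{\bi,\bj}\la\alpha,w\ra\la u,e_\bi\ra\;x^\br(e_\bi,e_\bj)\;\la v,e_\bj\ra\la\beta,w'\ra
=\la\alpha,w\ra\la\beta,w'\ra\,x^\br(u,v).
\]
Now take $y\in D\setminus F_{\ell-1}$, and pick $\br,\alpha,\beta$ with $f^\br_{\alpha,\beta}(y)\ne 0$. The left side of \eqref{eq:key} lies in $D$, so $x^\br(u,v)\in D$ for all $u\in Q_\br$ and $v\in P_\br$.
\end{proof}

\begin{lemma}\label{le:rank}
In a tame case, $m_\br>n$ for every $\br$ of length $\ell\ge 2$.
\end{lemma}

\begin{proof}
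If no two neighboring entries of $\bi$ are equal, then every $\kappa_t$ kills $e_\bi$. This gives $n(n-1)^{\ell-1}$ orthonormal vectors in $P_\br\cap Q_\br$, which is enough when $n>2$.

When $n=2$ it gives $e_\ba$ and $e_\bb$, where $\ba=(1,2,1,\dots)$ and $\bb=(2,1,2,\dots)$. Let $\ba(t)$ be $\ba$ with its $t$th entry changed, and put
\[
z=\sum_{t=1}^\ell(-1)^{t-1}e_{\ba(t)}.
\]
The contraction $\kappa_t$ takes the same value on $e_{\ba(t)}$ and $e_{\ba(t+1)}$ and kills the other terms, so $z\in P_\br\cap Q_\br$. Since $\ell\ge 2$, each $e_{\ba(t)}$ is orthogonal to $e_\ba$ and $e_\bb$.

If $\operatorname{char}k=0$, the triple $(e_\ba,e_\bb,z)$ has the invertible Gram matrix $\operatorname{diag}(1,1,\ell)$. If $R\ne\mathbb Z/2$, we cannot have both $r_2=r_1+1$ and $r_1=r_2+1$. Then $e_{\ba(1)}$, which is killed by all $\kappa_t$ with $t>1$, lies in $P_\br$ or in $Q_\br$, and pairing $(e_\ba,e_\bb,e_{\ba(1)})$ with $(e_\ba,e_\bb,z)$ gives the identity matrix. Either way $m_\br\ge 3$.
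\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The listed subcoalgebras clearly have dimension $\le n^2$. Conversely, let $D$ be a subcoalgebra with $\dim D\le n^2$, and let $\ell$ be minimal with $D\subseteq F_\ell$. If $\ell=0$, then $D=k$. Otherwise Lemma~\ref{le:contain} provides $\br\in R^\ell$ with $E_\br\subseteq D$ and $m_\br\le n$, so $\ell=1$ by Lemma~\ref{le:rank}. For $\br=(r)$ we have $P_\br=Q_\br=k^n$. Hence $E_\br=S^r(C)$ has dimension $n^2$, and it equals $D$.
\end{proof}

\section{What happens in the wild case?}\label{se:3}

Lemma~\ref{le:contain} does not use tameness. To settle the wild case we first show that its bound is always attained.

\begin{proposition}\label{pr:matrix}
In all cases, $E_\br$ is an $m_\br\times m_\br$ matrix subcoalgebra of $\tilde H$.
\end{proposition}

\begin{proof}
Write $P=P_\br$ and $Q=Q_\br$. If $r_{t+1}=r_t+1$, the first relation in \eqref{eq:rel} gives $x^\br(u,\kappa_t^*w)=x^{\br'}(\kappa_tu,w)$, where $\br'$ is $\br$ without its entries $t$ and $t+1$. Hence $x^\br(Q,Q^\perp)=0$. The second relation gives $x^\br(P^\perp,P)=0$ in the same way.

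Take $u_i,v_i$ as in the proof of Lemma~\ref{le:contain}. As the pairing has rank $m_\br$, we have $\la u,v\ra=\sum_h\la u,v_h\ra\la u_h,v\ra$ for $u\in Q$ and $v\in P$. So the $u_i$ span $Q$ modulo $P^\perp$ and the $v_j$ span $P$ modulo $Q^\perp$, and the independent elements $y_{ij}=x^\br(u_i,v_j)$ span $E_\br$. The same equality says that
\[
\sum_\bi e_\bi\otimes e_\bi-\sum_h v_h\otimes u_h\in(Q\otimes P)^\perp=Q^\perp\otimes W+W\otimes P^\perp.
\]
Thus \eqref{eq:delta} becomes $\Delta(y_{ij})=\sum_h y_{ih}\otimes y_{hj}$. Finally, $\ve(y_{ij})=\la u_i,v_j\ra=\delta_{ij}$.
\end{proof}

\begin{theorem}\label{th:wild}
Let $\operatorname{char}k=p>0$. The subcoalgebras of $H_1(M_2(k)^*)$ of dimension $\le 4$ are $k$ and the $E_\br$ for which $\br$ is $(0,1,0,\dots)$ or $(1,0,1,\dots)$, of length $p^s$ with $s\ge 0$.
\end{theorem}

\begin{proof}
Here $P_\br=Q_\br$. For $\ell\ge 1$ this space contains $e_\ba$ and $e_\bb$, so $m_\br\ge 2$. By Lemma~\ref{le:contain} and Proposition~\ref{pr:matrix}, the subcoalgebras in question are $k$ and the $E_\br$ with $m_\br=2$. If $r_t=r_{t+1}$ for some $t$, then $P_\br$ contains the four $e_\bi$ for which $(i_1,\dots,i_t)$ and $(i_{t+1},\dots,i_\ell)$ both alternate, and $m_\br\ge 4$.

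Suppose then that $\br$ alternates, so that $P_\br=\bigcap_t\ker\kappa_t$. For $J\subseteq\{1,\dots,\ell\}$, let $\ba(J)$ be $\ba$ with the entries in $J$ changed, and put $\hat e_J=\big(\prod_{t\in J}(-1)^{t-1}\big)e_{\ba(J)}$. The map $\kappa_t$ kills $\hat e_J$ unless $J$ contains exactly one of $t$ and $t+1$. For $K$ containing neither, it sends $\hat e_{K\cup\{t\}}$ and $\hat e_{K\cup\{t+1\}}$ to a basis vector and its negative, and different $K$ give different basis vectors. So $\kappa_t$ kills $\sum_J\lambda_J\hat e_J$ exactly when $\lambda$ is invariant under the transposition of $t$ and $t+1$. Consequently $P_\br$ has the orthogonal basis
\[
z_h=\sum_{|J|=h}\hat e_J\quad(0\le h\le\ell),\qquad\text{with}\qquad\la z_h,z_h\ra=\binom{\ell}{h}.
\]
Hence $m_\br=2$ if and only if $(1+T)^\ell=1+T^\ell$ in $k[T]$, that is, if and only if $\ell$ is a power of $p$.
\end{proof}

\begin{remark}
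For $s\ge 1$ these coalgebras are not contained in $F_1$, so the conclusion of Theorem~\ref{th:main} fails in every wild case. The instances $\ell=p=2$ and $\ell=p=3$ are Examples 4.1 and 4.2 of \cite{Ch1}. Remark 2.2 of that paper (arXiv version) asserts without proof that there are no exceptions in other characteristics, and Theorem~\ref{th:wild} shows that this is not so. The exceptions are the ones suggested by the Frobenius twists of the standard representation of $SL_2$, given the link between $H_1(M_2(k)^*)$ and $SL_2$ exploited in \cite{BR}.
\end{remark}

\end{document}
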